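\documentclass[pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm,bm}
\newtheorem{result}{Result}
\newcommand{\vq}{{\bm q}}
\newcommand{\vp}{{\bm p}}
\newcommand{\vk}{{\bm k}}
\newcommand{\vP}{{\bm P}}
\newcommand{\vQ}{{\bm Q}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\kF}{k_{\mathrm F\uparrow}}
\newcommand{\eF}{\varepsilon_{\mathrm F\uparrow}}

\begin{document}

\title{Coupled-cluster theory of attractive Fermi gases in the continuum limit:\\ exact reduction and restored polaron interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled-cluster theory with double excitations (CCD) has been proposed, on the basis of lattice calculations, as the extension of Chevy's polaron ansatz to finite minority concentration $x$. We take its continuum limit analytically. All ring terms disappear, and the amplitudes follow in closed form from one self-consistent energy per occupied orbital. The limit exposes two defects: CCD is wrong at third order in the scattering length, and its polaron interaction parameter $F$ is exactly zero at every interaction strength. We remove both with a single noniterative correction that has no cutoff and no free parameter. The corrected energy is exact through third order at every $x$. At every interaction strength it has the Mora--Chevy value $F=(5/9)(d\mu/d\varepsilon_{\mathrm F})^2$, where $\mu$ is Chevy's polaron energy. Finally, we show that the stable CCD solution ceases to exist at strong attraction, but that its boundary is not the superfluid phase boundary.
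\end{abstract}

\maketitle

\section{Introduction}

A sufficiently large spin imbalance turns an attractive Fermi gas into a normal liquid of polarons~\cite{Giorgini}. For small $x=N_\dn/N_\up$, its energy is written as~\cite{Lobo}
\begin{equation}
\frac{E}{\frac35N_\up\eF}=1-Ax+\frac{m}{m^*}x^{5/3}+Fx^2+\cdots .
\label{eq:LP}
\end{equation}
The polaron energy $\mu=-\frac35A\eF$ and the mass $m^*$ are well approximated by Chevy's ansatz~\cite{Chevy,CG}. Mora and Chevy showed by Fermi-liquid arguments that they are accompanied by the interaction parameter~\cite{MC,GC}
\begin{equation}
F=\frac59\left(\frac{d\mu}{d\eF}\right)^2 ,
\label{eq:MC}
\end{equation}
with the derivative taken at fixed scattering length $a$. Polaron interactions have since been measured~\cite{Baroni} and computed by fixed-node diffusion Monte Carlo (DMC)~\cite{Pessoa}. They have also been derived from two-impurity wavefunctions, to second order in the coupling~\cite{Levinsen}.

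Extending Chevy's wavefunction to finite $x$ at strong coupling is harder. Callahan, Sous, and Berkelbach proposed coupled-cluster theory with double excitations (CCD) for this purpose~\cite{CSB}. They solved the CCD equations on lattices of up to $N_k=12^3$ sites and extrapolated to the continuum with an assumed $N_k^{-1/3}$ error. Their energies and fitted values of $F$ agree with DMC. Their iteration failed at strong attraction, which they tentatively ascribed to superfluidity.

Here we treat this theory analytically and then improve it. We derive the exact continuum limit of CCD, which reduces the $O(N_\up N_\dn N_k)$ unknown amplitudes to $N_\up+N_\dn$ orbital energies and needs no extrapolation. In this limit CCD is exact only through second order in $a$, and it gives $F=0$. A correction built from the CCD solution restores the third-order energy at all polarizations. It also restores Eq.~(\ref{eq:MC}), evaluated with Chevy's $\mu$, at all couplings. We know of no earlier extension of Chevy's ansatz for which these properties have been established.

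Several ingredients have precedents. Bishop and L\"uhrmann solved the ring subset of CCD analytically, and Bishop treated ladder subsets exactly~\cite{BL}. Ladder CCD is equivalent to the particle-particle random-phase approximation (ppRPA)~\cite{ppRPA}, and it has been combined with self-consistent orbital energies as an approximation~\cite{Shepherd}. Dilute gases and the cutoff dependence of truncated many-body methods have been studied in nuclear physics~\cite{nuclear}. Our correction borrows the replacement of bare vertices by ladder sums from Brueckner theory~\cite{Day}, and the use of normalization factors from renormalized coupled-cluster methods~\cite{KP}.

Section~\ref{sec:theory} derives and solves the continuum equations and defines the correction. Section~\ref{sec:results} treats the ground-state energy, the polaron interactions, and the phase boundary. Section~\ref{sec:conc} states what remains open.

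\section{Theory}
\label{sec:theory}

We use the model of Ref.~\onlinecite{CSB}, with $\hbar=2m=1$,
\begin{equation}
\hat H=\sum_{\vk\sigma}k^2\hat a^\dagger_{\vk\sigma}\hat a_{\vk\sigma}
+\frac gV\sum_{\vk\vk'\vQ}\hat a^\dagger_{\vk\up}\hat a^\dagger_{\vk'\dn}
\hat a_{\vk'+\vQ\dn}\hat a_{\vk-\vQ\up}.
\end{equation}
The lattice spacing is $b$, the volume is $V=N_kb^3$, and momentum is conserved modulo the reciprocal lattice. The bare coupling is
\begin{equation}
\frac1g=\frac1{g_0}-\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2k^2},\qquad g_0=8\pi a,
\label{eq:g}
\end{equation}
so that $g=O(b)$ as $b\to0$ at fixed $a$. We set $\kF=1$ and $k_{\mathrm F\dn}=\kappa\le1$. In the thermodynamic limit $x=\kappa^3$, $n_\up=1/6\pi^2$, and $n_\dn=xn_\up$.

A double excitation moves an $\up\dn$ pair from $(\vq,\vp)$ to $(\vk,\vP-\vk)$, where $\vP=\vq+\vp$. We call its amplitude $t(\vq,\vp,\vk)/V$, set $t=0$ if it is Pauli blocked, and define
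\begin{equation}
E_\vk=k^2+|\vP-\vk|^2,\qquad D_0=E_\vk-q^2-p^2 .
\end{equation}
An integral sign stands for $V^{-1}\sum$ in a closed-shell box. The thermodynamic limit is defined by replacing this sum with $\int d^3k/(2\pi)^3$. The letter fixes the range: $\vq,\vq'$ are occupied $\up$ states, $\vp,\vp'$ are occupied $\dn$ states, and $\vk$ is an empty $\up$ state. A prime, as in $\int'_\vk$, also requires $\vP-\vk$ to be an empty $\dn$ state. Lastly, $\int^\vP$ runs over the occupied pairs of total momentum $\vP$.

It is convenient to introduce pair energies and orbital shifts,
\begin{gather}
\Gamma(\vq,\vp)=g\Big[1+\int_\vk't(\vq,\vp,\vk)\Big],\label{eq:Gamma}\\
\Sigma_\up(\vq)=\int_\vp\Gamma,\qquad \Sigma_\dn(\vp)=\int_\vq\Gamma,\label{eq:Sigma}\\
\omega(\vq,\vp)=q^2+p^2+\Sigma_\up(\vq)+\Sigma_\dn(\vp).
\end{gather}
The CCD energy is then $E_{\rm CCD}=E_{\rm kin}+V\int_\vq\int_\vp\Gamma$, where $E_{\rm kin}$ is the ideal-gas energy.

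A term of the CCD equations~\cite{SB} contains a free sum over empty orbitals only if two empty orbitals of the interaction vertex are contracted with the same amplitude. This happens in the particle-particle ladder, the quadratic ladder, and the quadratic hole insertion. These three terms combine with the driving term, the hole-hole ladder, and the Hartree energy of the holes, respectively. Each combination turns $g$ into $\Gamma$. With $D=E_\vk-\omega$, the full CCD equation is therefore
\begin{equation}
D\,t+\Gamma\Big[1+\int^{\vP}t(\vq',\vp',\vk)\Big]+\mathcal R=0 .
\label{eq:ccd}
\end{equation}
The remainder $\mathcal R$ collects all ring terms and particle insertions. Its part linear in the $\up\dn$ amplitudes is $gWt$, where
\begin{align}
Wt={}&\int_{\vq'}\big[t(\vq,\vp,\vk)-t(\vq',\vp,\vk)\big]\nonumber\\
&+\int_{\vp'}\big[t(\vq,\vp,\vk)-t(\vq,\vp',\vk+\vp'-\vp)\big].
\label{eq:W}
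\end{align}
Same-spin amplitudes, if they are kept, obey Eq.~(\ref{eq:ccd}) with their own $D$ and $\mathcal R$ and without the middle term.

Suppose first that $\mathcal R=0$. At fixed $\Gamma$, $\vP$, and $\vk$, Eq.~(\ref{eq:ccd}) is a diagonal linear system plus a term of rank one. Its solution is
\begin{equation}
t=-\frac{\Gamma\eta_\vk}{D},\quad
\eta_\vk=\frac1{1+h_\vP(E_\vk)},\quad
h_\vP(z)=\int^\vP\!\frac{\Gamma}{z-\omega}.
\label{eq:t}
\end{equation}
Equation~(\ref{eq:Gamma}) then closes on the pair energies,
\begin{equation}
\frac1{\Gamma(\vq,\vp)}=\phi_\vP\big(\omega(\vq,\vp)\big),\quad
\phi_\vP(z)=\frac1g+\int_\vk'\frac{\eta_\vk}{E_\vk-z}.
\label{eq:closed}
\end{equation}
The two-body combination $1/g+\int_\vk(E_\vk-z)^{-1}$ has a finite limit as $b\to0$, which it approaches with an $O(b)$ error~\cite{WC}. The same is true of $\phi_\vP$, because $\eta_\vk-1=O(k^{-2})$. Unless stated otherwise, such combinations are understood in this limit.

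We call a solution of Eq.~(\ref{eq:closed}) \emph{stable} if $\Gamma<0$ and if, for each $\vP$, there is a $z_\vP$ above all $\omega$ and below all allowed $E_\vk$ such that
\begin{equation}
1+h_\vP(z_\vP)>0>\phi_\vP(z_\vP).
\label{eq:stable}
\end{equation}
Above the hole energies, $h_\vP$ increases to zero. A stable solution therefore has $\eta_\vk\ge1$. The solutions that connect to the ideal gas and to Chevy's polaron are stable, as shown in Sec.~\ref{sec:results}.

\begin{result}
Fix $V$, $N_\up$, $N_\dn$, and $a$. Let $\Gamma$ be a stable solution of Eq.~(\ref{eq:closed}) with a nonsingular Jacobian. For small $b$, the full lattice CCD equations have a solution with pair energies $\Gamma+O(N_k^{-1/3})$. Its same-spin amplitudes are $O(N_k^{-1/3})$.
\end{result}

To prove this, let $\|t\|=\sup(1+k^2)|t|$. Every term of $\mathcal R$ has one factor of $g$ and contains an amplitude that carries an external particle momentum. Its sums run over occupied orbitals only, since momentum conservation fixes the empty ones. Hence
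\begin{equation}
\|\mathcal R\|\le C|g|\big(\|t\|+\|t\|^2\big),
\end{equation}
with $C$ independent of $b$, and $\mathcal R$ has an $O(g)$ Lipschitz constant on bounded sets.

Now let the pair energies vary in a small complex neighborhood of the given solution. By stability, the linear system in Eq.~(\ref{eq:ccd}) has an inverse of size $O[(1+k^2)^{-1}]$. So does its same-spin analog, because $\Sigma_\sigma<0$. The contraction mapping theorem gives amplitudes that are analytic in $\Gamma$ and equal to Eq.~(\ref{eq:t}), or to zero for equal spins, up to $O[g(1+k^2)^{-2}]$. This error is summable over $\vk$. Equation~(\ref{eq:Gamma}) thus becomes $\Gamma\phi_\vP(\omega)=1+O(b)$, uniformly in the neighborhood. By analyticity the derivatives of the error are $O(b)$ as well, and the inverse function theorem completes the proof.

Result 1 justifies the extrapolation law of Ref.~\onlinecite{CSB} and its neglect of same-spin excitations. It also shows that the ring diagrams of CCD contribute nothing in the continuum.

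Equation~(\ref{eq:closed}) can be solved explicitly in terms of the inverse ppRPA pair propagator with shifted holes,
\begin{equation}
\Theta_\vP(z)=\frac1g+\int_\vk'\frac1{E_\vk-z}+\int^\vP\frac1{z-\omega}.
\end{equation}
In a box, let $\omega_1<\dots<\omega_n$ be the distinct hole-pair energies at a given $\vP$, with multiplicities $d_1,\dots,d_n$.

\begin{result}
At given shifts $\Sigma_\sigma$, Eq.~(\ref{eq:closed}) has a stable solution in a box if and only if, for each $\vP$,
\begin{equation}
\Theta_\vP(z_\vP)<0\ \text{ for some }z_\vP\in(\omega_n,\min E_\vk).
\label{eq:thouless}
\end{equation}
This solution is unique. In terms of the $n$ lowest real zeros $\Omega_\alpha$ of $\Theta_\vP$,
\begin{gather}
\Gamma_\alpha=\frac V{d_\alpha}(\omega_\alpha-\Omega_\alpha)
\prod_{\beta\ne\alpha}\frac{\omega_\alpha-\Omega_\beta}{\omega_\alpha-\omega_\beta},
\label{eq:product}\\
E_{\rm CCD}=E_{\rm kin}+\sum_{\vP,\alpha}(\omega_\alpha-\Omega_\alpha).
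\label{eq:trace}
\end{gather}
\end{result}

The proof starts from
\begin{equation}
\frac{\phi_\vP(z)-\phi_\vP(\omega)}{z-\omega}=\int_\vk'\frac{\eta_\vk}{(E_\vk-z)(E_\vk-\omega)}.
\label{eq:diff}
\end{equation}
We multiply by $\Gamma$, apply $\int^\vP$, and use $\eta_\vk h_\vP(E_\vk)=1-\eta_\vk$. For any $\Gamma$, this gives
\begin{equation}
[1+h_\vP(z)]\phi_\vP(z)-\Theta_\vP(z)=\int^\vP\frac{\Gamma\phi_\vP(\omega)-1}{z-\omega}.
\label{eq:factor}
\end{equation}
A solution of Eq.~(\ref{eq:closed}) thus factorizes $\Theta_\vP$, and Eq.~(\ref{eq:stable}) implies Eq.~(\ref{eq:thouless}).

Conversely, assume Eq.~(\ref{eq:thouless}). By partial fractions, $\Theta_\vP(z)/(z-z_\vP)$ is a sum of positive multiples of $(\omega_\alpha-z)^{-1}$, $(z_\vP-z)^{-1}$, and $(E_\vk-z)^{-1}$. It is positive below $\omega_1$ and increases between its poles. Its zeros below $z_\vP$ therefore interlace,
\begin{equation}
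\omega_1<\Omega_1<\omega_2<\dots<\omega_n<\Omega_n<z_\vP .
\end{equation}
Define $\Gamma$ by $1+h_\vP(z)=\prod_\alpha(z-\Omega_\alpha)/(z-\omega_\alpha)$. The residues give Eq.~(\ref{eq:product}), which is negative, and the expansion at large $z$ gives Eq.~(\ref{eq:trace}). The right side of Eq.~(\ref{eq:factor}) now has at most $n$ poles, and it vanishes at the $n$ points $\Omega_\alpha$ and at infinity. It is therefore zero, which proves Eqs.~(\ref{eq:closed}) and (\ref{eq:stable}). For uniqueness, note that any stable solution gives $1+h_\vP$ exactly $n$ zeros below $z_\vP$, and that these must be zeros of $\Theta_\vP$.

Only the $N_\up+N_\dn$ self-consistency conditions (\ref{eq:Sigma}) remain to be solved. These shifts are the entire difference between continuum CCD and the ppRPA.

The term $gWt$ is lost in the continuum because its vertex is bare: the ladders that would dress it require higher excitations. We restore it with the dressed vertex that CCD has already produced,
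\begin{align}
r={}&\int_{\vq'}\Gamma(\vq',\vp)\big[t(\vq,\vp,\vk)-t(\vq',\vp,\vk)\big]\nonumber\\
&+\int_{\vp'}\Gamma(\vq,\vp')\big[t(\vq,\vp,\vk)-t(\vq,\vp',\vk+\vp'-\vp)\big].
\label{eq:r}
\end{align}
We include this residual to first and second order and call the method CCD(R):
\begin{equation}
E_{\rm CCD(R)}=E_{\rm CCD}+V\!\int_\vq\!\int_\vp\!\int_\vk'\Big[\zeta\,t\,r-\frac{\zeta^2r^2}{D_0}\Big].
\label{eq:R}
\end{equation}
With $\mathcal N(\vq,\vp)=\int_\vk't^2$, the normalization factor is
\begin{equation}
\zeta=\frac{1+\int^\vP\mathcal N}
{\big[1+\int_{\vq'}\mathcal N(\vq',\vp)\big]\big[1+\int_{\vp'}\mathcal N(\vq,\vp')\big]}.
\label{eq:zeta}
\end{equation}
It involves the same three families of hole pairs as Eq.~(\ref{eq:ccd}), and it reduces to the quasiparticle residue for $N_\dn=1$.

Equation~(\ref{eq:R}) is a definition, and its justification is Results 3 and 4 below. The correction is extensive and symmetric in the two spins. It needs no cutoff, since $t$ and $r$ are $O(k^{-2})$. It vanishes for $N_\up=N_\dn=1$, where CCD is already exact.

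\section{Results}
\label{sec:results}

From now on we work in the continuum and thermodynamic limits.

\subsection{Ground-State Energy}

Our first benchmark is the low-density expansion of the normal-state energy~\cite{Bishop}. At fixed $b$, CCD contains every diagram through third order in $g$. The exact coefficients thus follow by iterating Eqs.~(\ref{eq:Gamma}) and (\ref{eq:ccd}) with $\mathcal R=gWt$, expanding in $g_0$, and only then letting $b\to0$. Let $\tau=1/D_0$ for allowed excitations and $\tau=0$ otherwise, and let $J=1/g-1/g_0+\int_\vk\tau$. The energy through third order is
\begin{align}
\frac{E_3-E_{\rm kin}}V={}&\int_\vq\!\int_\vp\big(g_0-g_0^2J+g_0^3J^2\big)+g_0^3\,\mathcal V\nonumber\\
&+g_0^3\!\int_\vq\!\int_\vp\!\int_\vk\tau\Big[\int^\vP\!\tau-(n_\up+n_\dn)\tau\Big],
\label{eq:E3}
\end{align}
where $\mathcal V=\int_\vq\int_\vp\int_\vk\tau W\tau$.

These integrals converge. Indeed,
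\begin{equation}
D_0\ge(k^2-1)+(1-q^2)+(\kappa^2-p^2),
\end{equation}
and the three nonnegative terms depend on independent integration variables. Thus $\tau^\alpha$ is integrable for $3/2<\alpha<3$. The terms $\tau\int^\vP\tau$ and $\tau W\tau$ are then integrable by the Cauchy--Schwarz inequality.

Moreover, $\mathcal V>0$. The first line of Eq.~(\ref{eq:W}) contributes
\begin{equation}
\frac12\int_\vp\!\int_\vk\!\int_\vq\!\int_{\vq'}\big[\tau(\vq,\vp,\vk)-\tau(\vq',\vp,\vk)\big]^2>0,
\end{equation}
and the second line contributes its spin-reversed partner. This variance is a finite-density form of the near cancellation that Combescot and Giraud found for one impurity~\cite{CG}.

\begin{result}
There is an $a_0>0$ such that, for $-a_0<a<0$ and all $0<x\le1$, Eq.~(\ref{eq:closed}) has exactly one solution with $|\Gamma-g_0|\le|g_0|/2$. It is stable, and direct iteration converges to it. As $a\to0^-$ at fixed $x$,
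\begin{align}
(E_{\rm CCD}-E_3)/V&=|g_0|^3\,\mathcal V+o(a^3),\label{eq:ccd3}\\
(E_{\rm CCD(R)}-E_3)/V&=o(a^3).\label{eq:R3}
\end{align}
\end{result}

To show this, let $s=n_\up|g_0|/2$ and $\ell=\ln(1/s)$. For every $\Gamma$ in the stated range,
\begin{equation}
D\ge D_0+s\ge k^2-q^2+s .
\end{equation}
The integrals of $(k^2-q^2+s)^{-1}$ and of its square over $\vq$ are $O(\ell/k^2)$ and $O(1/sk^2)$. Their integrals over a bounded range of $\vk$ are $O(\ell)$ and $O(1/s)$. It follows that $h_\vP(E_\vk)=O(a\ell/k^2)$ and that $Y\equiv\phi_\vP(\omega)-1/g_0=O(\ell)$. The map $\Gamma\mapsto1/\phi_\vP(\omega)=g_0[1+O(a\ell)]$ therefore preserves the range.

A change of size $\epsilon$ in $\Gamma$ changes $\omega$ by $O(\epsilon)$, $h_\vP$ by $O(\epsilon\ell/k^2)$, and $Y$ by $O(\epsilon/s+\epsilon\ell^2)$. The map is thus a contraction with constant $O(a^2/s)=O(a)$, uniformly in $x$. At $z_\vP=1+\kappa^2-s/2$, the same estimates give $h_\vP=O(a\ell)$ and $\phi_\vP=1/g_0+O(\ell)$, which proves stability.

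For the energy we use two identities,
\begin{gather}
\Gamma=g_0-g_0^2Y+\frac{g_0^3Y^2}{1+g_0Y},\\
\frac{Y-J}{g_0}=\int_\vk'\Big[\frac{\eta_\vk-1}{g_0D}+\frac{\Sigma_\up+\Sigma_\dn}{g_0DD_0}\Big].
\end{gather}
The last integrand tends to $-\tau\int^\vP\tau+(n_\up+n_\dn)\tau^2$ and is bounded by $C(\tau\int^\vP\tau+\tau^2)$. Also $Y\to J$, with $|Y|\le C[1+|\ln(1-q^2)|]$. Dominated convergence then yields Eq.~(\ref{eq:E3}) without the term $g_0^3\mathcal V$. This is Eq.~(\ref{eq:ccd3}).

In the correction, $\mathcal N=O(a^2/s)$, so $\zeta=1+O(a)$. We have $t/g_0\to-\tau$ and $r/g_0^2\to-W\tau$ in $L^2$. The first term of Eq.~(\ref{eq:R}) therefore supplies the missing $g_0^3\mathcal V$. For the second term we use
\begin{equation}
|r|\le Ca^2\big[(D_0+s)^{-1}+\ell/k^2\big]
\end{equation}
and $\tau(D_0+s)^{-2}\le s^{-1/2}\tau^{5/2}$. It is thus $O(|a|^{7/2})$, and Eq.~(\ref{eq:R3}) follows.

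\subsection{Polaron Interactions}

We now fix an arbitrary value of $1/a$ and let $x\to0$. For $e<0$, define
\begin{equation}
d=E_\vk-q^2-e\ge|e|,\qquad u(\vq,\vp;e)=\frac1g+\int_\vk\frac1d .
\end{equation}
Chevy's polaron dispersion $e_\vp$ is the solution of~\cite{Chevy}
\begin{equation}
e_\vp=p^2+\int_\vq\Gamma_0(\vq,\vp),\qquad \Gamma_0=1/u(\vq,\vp;e_\vp).
\label{eq:chevy}
\end{equation}

We first check that $\mu=e_{\bm 0}<0$ exists and that $\Gamma_0$ is finite and negative. At $\vp=0$ we have $d=2k^2-2\vk\cdot\vq-e$. By convexity of $1/d$, the function $u$ increases with $|\vq|$. It also increases with $e$, starting from $-\infty$. Let $e_*\le0$ be the supremum of the negative $e$ for which $u<0$ at $|\vq|=1$. For $e<e_*$, the function $e-\int_\vq u^{-1}$ increases from $-\infty$. If $e_*=0$, it ends at a positive value. If $e_*<0$, it diverges to $+\infty$, because $u$ is smooth and vanishes on the Fermi surface at $e_*$. In both cases there is one root $\mu<e_*$.

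By the implicit function theorem, $\Gamma_0$ and
\begin{equation}
e_\vp=\mu+(m/m^*)p^2+c_4p^4+O(p^6)
\end{equation}
are smooth for small $p$, also for $\vq$ slightly outside the Fermi sphere. At $\vp=0$ and $e=\mu$ we write
\begin{equation}
\gamma(q)=\Gamma_0,\quad S(q)=\int_\vk\frac1{d^2},\quad \frac1Z=1+\int_\vq\gamma^2S .
\end{equation}
A subscript F denotes the value at $q=1$.

\begin{result}
For every $1/a$ and all sufficiently small $x$, Eq.~(\ref{eq:closed}) has a unique solution near $\Gamma_0$, and it is stable. Its energy is
\begin{align}
\frac{E_{\rm CCD}}{\frac35N_\up\eF}={}&1+\tfrac53\mu x+\frac m{m^*}x^{5/3}\nonumber\\
&+\big(\tfrac57c_4+G\big)x^{7/3}+O(x^{8/3}),\label{eq:eosCCD}\\
G={}&\frac{Z\gamma_{\rm F}^2}{28\pi^4}\Big(\frac1{|\mu|}+|\gamma_{\rm F}|S_{\rm F}\Big).\label{eq:G}
\end{align}
In particular, CCD has $F=0$. The corrected energy is
\begin{align}
\frac{E_{\rm CCD(R)}}{\frac35N_\up\eF}={}&1+\tfrac53\mu_{\rm R}x+\frac m{m^*_{\rm R}}x^{5/3}\nonumber\\
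&+\frac59\Big(\frac{d\mu}{d\eF}\Big)^2x^2+O(x^{7/3}\ln x),\label{eq:eosR}
\end{align}
where $\mu_{\rm R}$ and $m^*_{\rm R}$ do not depend on $x$.
\end{result}

\emph{Existence.} Let $\tilde D=D/\eta_\vk$, and evaluate $d$ and $u$ at $e=e_\dn(\vp)\equiv p^2+\Sigma_\dn(\vp)$. Equation~(\ref{eq:closed}) reads
\begin{equation}
\frac1\Gamma=u+\Delta,\quad
\Delta=\int_\vk\Big(\frac1{\tilde D}-\frac1d\Big)-\int_\vk\frac{\theta(\kappa-|\vP-\vk|)}{\tilde D}.
\label{eq:Delta}
\end{equation}
Since $D=d-\Sigma_\up(\vq)$, we have
\begin{equation}
\tilde D-d=\int_{\vp'}\Big[\theta(1-q')\,\Gamma(\vq',\vp')\frac{E_\vk-\omega}{E_\vk-\omega'}-\Gamma(\vq,\vp')\Big].
\label{eq:cancel}
\end{equation}
In this formula $\vq'=\vq+\vp-\vp'$ and $\omega'=\omega(\vq',\vp')$.

In a small, fixed sup-norm neighborhood of $\Gamma_0$, all these denominators exceed $|\mu|/2$. Both terms of $\Delta$ involve an integral over a ball of radius $\kappa$. Hence $\Delta$ and its Lipschitz constant with respect to $\Gamma$ are $O(\kappa^3)$. For a given small $\Delta$, the scalar equation $e=p^2+\int_\vq(u+\Delta)^{-1}$ has a unique root near $e_\vp$, because $1/Z>0$. This root is Lipschitz in $\Delta$. The resulting map $\Gamma\mapsto(u+\Delta)^{-1}$ is a contraction, and its fixed point is $\Gamma_0+O(\kappa^3)$.

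To verify stability, place $z_\vP$ a small fixed distance above the hole energies, whose spread at fixed $\vP$ is $O(\kappa)$. Then $h_\vP=O(\kappa^3)$ and $\phi_\vP=u(\vq,\vp;z_\vP-q^2)+O(\kappa^3)<0$.

\emph{CCD energy.} At order $\kappa^3$, the two terms of Eq.~(\ref{eq:cancel}) cancel unless $\vq'$ leaves the Fermi sphere. This exception is measured by
\begin{equation}
\rho(\vP)=\int_{\vp'}\theta(|\vP-\vp'|-1),
\end{equation}
which is $O(\kappa^3)$ and vanishes for $q<1-2\kappa$. We insert $\Gamma=\Gamma_0+O(\kappa^3)$ and $\omega'-\omega=2\vq\cdot(\vp-\vp')+O(\kappa^2)$. Terms linear in $\vp'$ integrate to zero, which leaves
\begin{equation}
\tilde D-d=-\rho\,[\gamma_{\rm F}+O(\kappa)]+n_\dn\,\vp\cdot\Big(\nabla\gamma+\frac{2\gamma\vq}d\Big)+O(\kappa^5).
\label{eq:Dd}
\end{equation}
The blocked region in Eq.~(\ref{eq:Delta}) has measure $\rho$, and in it $\tilde D=|\mu|+O(\kappa)$. Therefore
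\begin{equation}
\Delta=-\rho\Big[\frac1{|\mu|}+|\gamma_{\rm F}|S_{\rm F}+O(\kappa)\Big]+n_\dn\,\vp\cdot\bm v(\vq)+O(\kappa^5),
\label{eq:Dexp}
\end{equation}
where $\bm v$ is bounded and independent of $\vp$.

Linearizing the scalar equation gives
\begin{equation}
e_\dn(\vp)=e_\vp-Z\int_\vq\gamma^2\Delta+O(\kappa^5),
\end{equation}
and $E_{\rm CCD}/V=\frac35n_\up+\int_\vp e_\dn$. The term with $\bm v$ is odd in $\vp$ and drops out. A displacement by $\vQ$ moves a volume $\pi Q+O(Q^3)$ out of the unit ball. The mean distance between two points in a ball of radius $\kappa$ is $36\kappa/35$. Hence
\begin{equation}
\int_\vp\!\int_\vq\rho=\frac{9\kappa}{70\pi^2}\,n_\dn^2\,[1+O(\kappa^2)],
\end{equation}
and Eqs.~(\ref{eq:eosCCD}) and (\ref{eq:G}) follow.

\emph{The residual at the Fermi surface.} The one-impurity versions of $t$, $r$, and $\zeta$ are
\begin{gather}
t_0=-\Gamma_0/d,\qquad \zeta_0=\Big(1+\int_\vq\!\int_\vk t_0^2\Big)^{-1},\\
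r_0=\int_{\vq'}\Gamma_0(\vq',\vp)\big[t_0(\vq,\vp,\vk)-t_0(\vq',\vp,\vk)\big],
\end{gather}
with $e=e_\vp$ and no minority blocking. All three are smooth. Consider the excitation of zero energy, with $\vp=0$, $\vk=\vq$, and $q=1$. There $\zeta_0=Z$ and $t_0=\gamma_{\rm F}/\mu$. Since $\int_\vq\gamma=\mu$,
\begin{equation}
f\equiv\zeta_0r_0=Z\Big[\gamma_{\rm F}+\int_{\vq'}\frac{\gamma(q')^2}{d(\vq',\bm0,\vk)}\Big]_{k=1}.
\end{equation}

Now enlarge the majority Fermi sphere by $\delta n_\up$ in Eq.~(\ref{eq:chevy}). This adds a shell to the $\vq$ integral and removes the same shell from the $\vk$ integral, so
\begin{equation}
\delta\mu=\gamma_{\rm F}\,\delta n_\up-\int_\vq\gamma^2\Big(S\,\delta\mu-\frac{\delta n_\up}{d}\Big|_{k=1}\Big).
\end{equation}
Comparison gives the identity on which the method rests,
\begin{equation}
f=\frac{d\mu}{dn_\up}=4\pi^2\frac{d\mu}{d\eF}.
\label{eq:ward}
\end{equation}
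It holds at every coupling.

\emph{CCD(R) energy.} Let $\chi_q$ and $\chi_k$ be the indicator functions of $q>1-2\kappa$ and $k<1+2\kappa$. For allowed excitations,
\begin{equation}
k^2|t-t_0|+k^2|r-r_0|+|\zeta-\zeta_0|\le C\kappa^3(\kappa+\chi_q+\chi_k).
\label{eq:err}
\end{equation}
For $t=-\Gamma/\tilde D$, this follows from Eqs.~(\ref{eq:Dd}) and (\ref{eq:Dexp}). In the first line of Eq.~(\ref{eq:r}), blocking removes a set of $\vq'$ of measure $O(\kappa^3\chi_k)$. In the second line, the two amplitudes differ by $O(\kappa/k^2)$ unless one is blocked, which requires $\chi_k=1$. In Eq.~(\ref{eq:zeta}), the numerator cancels the second factor of the denominator up to $O(\kappa^4+\kappa^3\chi_q)$, as in Eq.~(\ref{eq:cancel}).

Because $D_0\ge k^2-q^2$, Eq.~(\ref{eq:err}) lets us use $t_0$, $r_0$, and $\zeta_0$ in Eq.~(\ref{eq:R}), with an error of $O(\kappa^4\ln\kappa)$ per minority particle. In the first term of Eq.~(\ref{eq:R}), the blocked set of $(\vq,\vk)$ has measure $O(\kappa^4)$ and can be restored. The integral over $\vq$ and $\vk$ is then a smooth, even function of $\vp$. To the stated accuracy it changes only $\mu$ and $m^*$.

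For the second term, put $\vQ=\vk-\vq$, $\xi=k^2-q^2$, and $\delta=Q^2-2\vp\cdot\vQ$. Its value per minority particle is
\begin{gather}
I=-\Big\langle\int\!\frac{d^3Q}{(2\pi)^3}\,\theta(|\vp-\vQ|-\kappa)\,M(\vp,\vQ)\Big\rangle_{\vp},\\
M(\vp,\vQ)=\int_\vq\theta(|\vq+\vQ|-1)\,\frac{\zeta_0^2r_0^2}{\xi+\delta},
\end{gather}
where the average is over the minority Fermi sphere. At fixed $\xi$, the vector $\vq$ lies in a planar annulus of area at most $\pi\xi$. For $Q<1$ the density of $\xi$ is therefore at most $\xi/(16\pi^2Q)$. It equals this value for $\xi<2Q-Q^2$ and vanishes for $\xi>2Q+Q^2$. We split the $\vQ$ integral at $Q=4\kappa$.

For $Q<4\kappa$, we have $\zeta_0^2r_0^2=f^2+O(\kappa)$. Also $0\le\delta\le6\kappa Q$, both for allowed excitations and for $\vp=0$. The $\xi$ integral gives
\begin{equation}
M=\frac{f^2}{8\pi^2}+O(\kappa\ln\kappa).
\end{equation}
The blocked ball has measure $n_\dn$ and lies inside this region. The region thus contributes
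\begin{equation}
-\int_{Q<4\kappa}\!\frac{d^3Q}{(2\pi)^3}M(\bm0,\vQ)+\frac{f^2n_\dn}{8\pi^2}+O(\kappa^4\ln\kappa).
\end{equation}

For $Q>4\kappa$, nothing is blocked and $\delta\ge Q^2/2$. Each $\vp$ derivative of the denominator brings a factor of at most $CQ/(\xi+Q^2)$. For $Q<1$ the bound on the density gives
\begin{equation}
|\partial_\vp^2M|\le C/Q,\qquad|\partial_\vp^4M|\le C/Q^3 .
\end{equation}
For $Q>1$ all derivatives are integrable. Taylor expansion and averaging replace $M$ by $M+(\kappa^2/10)\nabla_\vp^2M$ at $\vp=0$, with an integrated remainder of $O(\kappa^4\ln\kappa)$. At $\vp=0$ the first bound holds down to $Q=0$, so extending the Laplacian term to $Q<4\kappa$ costs $O(\kappa^4)$.

Adding the two regions, we obtain
\begin{equation}
I=I_0+I_2\kappa^2+\frac{f^2n_\dn}{8\pi^2}+O(\kappa^4\ln\kappa),
\end{equation}
with constants $I_0$ and $I_2$. By Eq.~(\ref{eq:ward}), the third term gives
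\begin{equation}
F=\frac53\,\frac{n_\up f^2}{8\pi^2}=\frac59\Big(\frac{d\mu}{d\eF}\Big)^2 .
\end{equation}
This proves Eq.~(\ref{eq:eosR}), with
\begin{equation}
\mu_{\rm R}=\mu+\int_\vq\!\int_\vk\Big[Zt_0r_0-\frac{Z^2r_0^2}{D_0}\Big]_{\vp=0}.
\end{equation}

The mechanism behind Result 4 is simple. The $x^2$ term arises from Pauli blocking of excitations whose energy is of order $\kappa$~\cite{MC}. Continuum CCD shifts the occupied minority levels by $\mu$ and leaves the empty ones alone. These excitations acquire a spurious gap $|\mu|$, which costs a factor of $x^{1/3}$. The last term of Eq.~(\ref{eq:R}) makes them gapless again, and Eq.~(\ref{eq:ward}) gives them the correct strength. A related defect is known in one dimension, where Chevy's wavefunction has a neutral dressing cloud although the exact polaron does not~\cite{Orso}.

Equation~(\ref{eq:eosCCD}) does not conflict with the data of Ref.~\onlinecite{CSB}. The gap dominates only for $2\kappa\ll|\mu|$. At unitarity $|\mu|\approx0.61$, whereas $x=7/57$ already has $2\kappa\approx1$. The fitted $F$ of that work should be read as an effective parameter at finite concentration.

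\subsection{Phase Boundary}

Equation~(\ref{eq:thouless}) is the Thouless criterion~\cite{Thouless}, evaluated with the gapped CCD spectrum. It remains to ask whether the self-consistent gap can always grow enough to satisfy it. It cannot.

\begin{result}
A stable solution at concentration $0<x\le1$ requires
\begin{equation}
\frac{(1+x)^{-1/3}}{\kF a}\le\frac2\pi+\Big\{\frac4{3\pi}\Big[1+(1+x)\big(1+x^{-1/3}\big)^3\Big]\Big\}^{1/3}.
\label{eq:bound}
\end{equation}
\end{result}

Let $k_0=(1+x)^{1/3}$ and $\beta_0=1/a-2k_0/\pi$. We may assume that $\beta_0>0$ and that $c=1-4k_0^3/(3\pi\beta_0^3)>0$, since otherwise Eq.~(\ref{eq:bound}) already holds.

Write $D=2K^2+B$, with $\bm K=\vk-\vP/2$ and $B=P^2/2-\omega$, and let $2\beta^2=\max(B,0)$. The blocked momenta occupy at most the volume of a ball of radius $k_0$. Removing them lowers the integral of a decreasing function of $K$ by no more than removing the centered ball does. Since $\eta_\vk\ge1$,
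\begin{equation}
0>\frac1\Gamma\ge\frac1{8\pi}\Big(\frac1a-\beta-\frac{2k_0}\pi\Big).
\end{equation}
Hence $\beta>\beta_0$ and $B=2\beta^2$. In the same way,
\begin{equation}
\int_\vk'\frac1{D^2}\ge\frac1{32\pi\beta}-\frac{k_0^3n_\up}{4\beta^4}\ge\frac c{32\pi\beta}.
\end{equation}

By Eq.~(\ref{eq:diff}) and $\phi_\vP(z_\vP)<0$, we have $1/|\Gamma|\ge(z_\vP-\omega)\,c/(32\pi\beta)$. The condition $|h_\vP(z_\vP)|<1$ then gives $\int^\vP\Gamma^2/\beta\le32\pi/c$. We integrate over $P<1+\kappa$ and denote the average over all occupied pairs by brackets:
\begin{equation}
n_\dn\langle\Gamma^2/\beta\rangle\le32\pi(1+\kappa)^3/c .
\label{eq:avg}
\end{equation}

On the other hand, $B\le|\Sigma_\up|+|\Sigma_\dn|$ because $P^2/2\le q^2+p^2$. With $\bar\beta^2=\langle\beta^2\rangle$, Eq.~(\ref{eq:Sigma}) therefore implies $2\bar\beta^2\le k_0^3n_\up\langle|\Gamma|\rangle$. The Cauchy--Schwarz inequality gives $\langle|\Gamma|\rangle^2\le\langle\Gamma^2/\beta\rangle\bar\beta$. Combining these with Eq.~(\ref{eq:avg}),
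\begin{equation}
\beta_0^3-\frac{4k_0^3}{3\pi}=c\beta_0^3\le c\bar\beta^3\le\frac{4k_0^6(1+\kappa)^3}{3\pi x},
\end{equation}
which is Eq.~(\ref{eq:bound}).

The stable solution thus disappears at strong attraction for every $x>0$, whatever algorithm is used. The bound is not sharp, and it does not locate the lattice convergence boundary of Ref.~\onlinecite{CSB}.

Results 3 and 4 nevertheless show that the region with a stable solution differs from the normal phase at both ends of the phase diagram. It includes the weakly attractive balanced gas, which is a superfluid~\cite{Giorgini}. It also includes small $x$ at every coupling, even beyond the polaron-molecule transition at $1/\kF a\approx0.9$~\cite{PS}. The loss of the CCD solution therefore cannot be identified with the superfluid phase boundary.

\section{Conclusion}
\label{sec:conc}

In the continuum, CCD for the attractive Fermi gas is exactly the ppRPA with self-consistent hole energies, and its amplitudes are explicit functions of those energies. It lies above the exact energy at third order, and it has no $x^2$ polaron interaction. The CCD(R) energy repairs both defects using only the converged CCD solution.

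Three limitations should be kept in mind. CCD(R) is not variational, and its accuracy at intermediate $x$ near unitarity has yet to be tested against DMC. Its $F$ is Eq.~(\ref{eq:MC}) evaluated with Chevy's $\mu$, as in the curve of Ref.~\onlinecite{MC}, and not with the corrected $\mu_{\rm R}$. Lastly, the correction does not change where a solution exists, so it does not describe pairing. We expect full triple excitations to shrink the spurious gap without closing it. Whether any finite truncation of coupled-cluster theory has a nonzero $F$ is an open question.

\section{Data Availability Statement}

This work is analytical, and no data were generated.

\end{document}
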